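\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\Fn}{\hat{F}_n}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PI}{\mathcal{P}}
\newcommand{\event}{\mathcal{E}}

\title{The local Dvoretzky--Kiefer--Wolfowitz--Massart inequality by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Reeve's local form of the Dvoretzky--Kiefer--Wolfowitz--Massart inequality. The proofs of Reeve and of Le Boudec each rest on a saddle point. We instead average the position at which the empirical distribution function last exceeds the boundary, and Jensen's inequality reduces the problem to a Chernoff bound at this single point. The argument applies to every distribution. When there are atoms, the supremum defining the threshold must also run over the values that the distribution function jumps across. A three-point example shows that the inequality is false without this correction.
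\end{abstract}

Consider an independent sample $X_1,\ldots,X_n$ from a distribution function $F$ on $\R$, and write
\[
\Fn(t):=\frac1n\sum_{i=1}^n\one_{\{X_i\le t\}},\qquad t\in\R.
\]
At a fixed $t$, the upper tail of $\Fn(t)-F(t)$ obeys the relative entropy bound of \citet{hoeffding1963}. The problem is to make such a bound uniform in $t$ at no cost. \citet{dkw1956} obtained a uniform sub-Gaussian bound with an unspecified leading constant, and \citet{birnbaum1958} conjectured that this constant can be taken to be one. \citet{massart1990} proved the conjecture for failure probabilities up to $1/2$. \citet{reeve2024} removed that restriction and localised the bound to an arbitrary interval. He introduced a family of reverse martingales, applied Doob's inequality, and selected a member of the family by constructing a saddle point from two implicitly defined functions. \citet{leboudec2026} simplified the argument in the case of the whole line. After a reduction to uniform variables he uses a discrete version of the martingale, checks quasi-concavity and quasi-convexity by differentiation, and invokes the minimax theorem of \citet{sion1958}. The proof below gives the local result with no saddle point and no differentiation. Its tools are a change of measure and Jensen's inequality for $1/x$ and $e^x$.

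For $p,q\in[0,1]$, denote the binary relative entropy by
\[
\kl(q\|p):=q\log\frac qp+(1-q)\log\frac{1-q}{1-p},
\]
where a term with coefficient zero vanishes and $z\log(z/0)=\infty$ for $z>0$. For $\varepsilon>0$ put
\begin{equation}\label{eq:omega}
\omega(p,\varepsilon):=\max\bigl\{\eta\in[0,1-p]:\kl(p+\eta\|p)\le\varepsilon\bigr\}.
\end{equation}
For $0<p<1$, the map $\eta\mapsto\kl(p+\eta\|p)$ increases continuously from $0$ to $\log(1/p)$. So $\omega$ is the function used by \citet{reeve2024}: it vanishes at $p=0$, solves $\kl(p+\omega\|p)=\varepsilon$ for $0<p\le e^{-\varepsilon}$, and equals $1-p$ for larger $p$.

We prove the following.

\begin{theorem}\label{thm:main}
Let $\I\subseteq\R$ be a non-empty interval, and let $\PI$ be the smallest interval containing $F(\I)$. For $\delta\in(0,1)$ and $\varepsilon:=\log(1/\delta)/n$,
\[
\Prob\Bigl\{\sup_{t\in\I}\{\Fn(t)-F(t)\}>\sup_{p\in\PI}\omega(p,\varepsilon)\Bigr\}\le\delta.
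\]
\end{theorem}

Theorem 1 of \citet{reeve2024} is stated with the threshold
\[
\eta_0:=\sup_{t\in\I}\omega(F(t),\varepsilon).
\]
If $F$ is continuous on $\I$, then $\PI=F(\I)$ and the two statements are identical. For discontinuous $F$ they can differ, and then the statement with $\eta_0$ cannot be proved in general, because it is false.

\begin{proposition}\label{prop:example}
There is a distribution on three points such that, with $n=2$, $\I=\R$ and $\delta=2/5$, we have $\Prob\{\sup_{t\in\I}\{\Fn(t)-F(t)\}>\eta_0\}\ge 11/25>\delta$.
\end{proposition}

Reeve's proof treats the closure of $F(\I)$ as an interval, so Theorem~\ref{thm:main} is the statement that his argument addresses. His corollaries use the theorem only through upper bounds on $\omega$ that hold throughout $\PI$, so the correction does not affect their derivation. Our first corollary shows that keeping the threshold $\eta_0$ costs at most a factor of two.

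\begin{corollary}\label{cor:atoms}
In the setting of Theorem~\ref{thm:main}, for every $F$,
\[
\Prob\Bigl\{\sup_{t\in\I}\{\Fn(t)-F(t)\}>\eta_0\Bigr\}\le2\delta.
\]
The bound improves to $\delta$ if $\omega(\cdot,\varepsilon)\le\eta_0$ on $\PI$, and in particular if $F$ is continuous on $\I$.
\end{corollary}

The second is the classical one-sided inequality, for the full range of failure probabilities.

\begin{corollary}\label{cor:dkw}
For every $F$ and every $\xi>0$,
\[
\Prob\Bigl\{\sup_{t\in\R}\sqrt n\,\{\Fn(t)-F(t)\}>\xi\Bigr\}\le e^{-2\xi^2}.
\]
\end{corollary}

The proof of Theorem~\ref{thm:main} has two ingredients. Lemma~\ref{lem:last} is optional stopping for Reeve's martingale, which we verify directly by reading the martingale as a likelihood ratio. The new step is Lemma~\ref{lem:average}. It replaces a random point of the graph of $(F,\Fn)$ by a weighted average \emph{that does not depend on the martingale parameter}. The parameter can therefore be chosen last, and there is no maximum and minimum to exchange. The idea of conditioning on the rare event and averaging within a convex set goes back, in another setting, to the proof of the Sanov bound in \citet{csiszar1984}.

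Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. The corollaries are deduced in Section~\ref{sec:cor}, and the example is in Section~\ref{sec:example}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $\eta\ge0$ and a non-empty finite set $T\subseteq\R$ on which $F>0$. Let $\event$ be the event that $\Fn(t)-F(t)>\eta$ for some $t\in T$. On $\event$, let $\tau$ be the largest such $t$, and put
\[
U:=F(\tau),\qquad V:=\Fn(\tau).
\]

\begin{lemma}\label{lem:last}
For every $\lambda>0$ we have $\E\{\one_\event\,(1+\lambda/U)^{nV}\}\le(1+\lambda)^n$.
\end{lemma}

\begin{proof}
Take $X_1,\ldots,X_n$ to be the coordinates on $\R^n$, so that $\Prob=\nu^{\otimes n}$ with $\nu$ the law of $X_1$. Let $\mu$ be $\nu$ plus a point mass of size $\lambda$ at $\min T$. For $t\in T$, the measures $\mu$ and $\nu$ agree on $(t,\infty)$, and they give $(-\infty,t]$ the masses $F(t)+\lambda$ and $F(t)$ respectively. Hence, on the $\sigma$-algebra generated by $\max(X_1,t),\ldots,\max(X_n,t)$, the measure $\mu^{\otimes n}$ has density $(1+\lambda/F(t))^{n\Fn(t)}$ with respect to $\Prob$. The event $\event_t:=\event\cap\{\tau=t\}$ lies in this $\sigma$-algebra, since it depends only on the values $\Fn(s)$ with $s\ge t$. These events partition $\event$, so
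\[
\E\bigl\{\one_\event\,(1+\lambda/U)^{nV}\bigr\}=\sum_{t\in T}\mu^{\otimes n}(\event_t)\le\mu^{\otimes n}(\R^n)=(1+\lambda)^n.\qedhere
\]
\end{proof}

Suppose that $\Prob(\event)>0$, and write $\E_*$ for expectation conditional on $\event$. On $\event$ the pair $(U,V)$ takes finitely many values in $(0,1]^2$. Let $(p,q)$ be its average with weights proportional to $1/V$:
\begin{equation}\label{eq:pq}
p:=\frac{\E_*(U/V)}{\E_*(1/V)},\qquad q:=\frac{\E_*(V/V)}{\E_*(1/V)}=\frac1{\E_*(1/V)}.
\end{equation}

\begin{lemma}\label{lem:average}
For every $\lambda>0$ we have $\E_*\{V\log(1+\lambda/U)\}\ge q\log(1+\lambda/p)$.
\end{lemma}

\begin{proof}
For $s\ge0$, Jensen's inequality for $x\mapsto1/x$ gives
\[
\E_*\Bigl(\frac V{U+s}\Bigr)\ge\frac1{\E_*\{(U+s)/V\}}=\frac q{p+s}.
\]
Integrate over $s\in[0,\lambda]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\eta:=\sup_{r\in\PI}\omega(r,\varepsilon)$. By right-continuity, the supremum of $\Fn-F$ over $\I$ equals its supremum over the rational points of $\I$ together with $\max\I$, if this exists. Points of this countable set at which $F=0$ may be discarded, since $\Fn=0$ there almost surely. By continuity of probability, it thus suffices to show that $\Prob(\event)\le\delta$ for each finite $T\subseteq\I$ as above. We may assume that $\Prob(\event)>0$.

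On $\event$ we have $U\in\PI$, $U>0$ and $U+\eta<V\le1$. These conditions are preserved by averaging, so the point \eqref{eq:pq} satisfies $p\in\PI$, $p>0$ and $p+\eta<q\le1$. In particular $q-p>\omega(p,\varepsilon)$, and \eqref{eq:omega} gives $\kl(q\|p)>\varepsilon$.

By Lemma~\ref{lem:last}, Jensen's inequality for the exponential, and Lemma~\ref{lem:average},
\[
(1+\lambda)^n\ge\Prob(\event)\,\E_*\bigl\{e^{nV\log(1+\lambda/U)}\bigr\}\ge\Prob(\event)\,(1+\lambda/p)^{nq}\qquad\text{for all }\lambda>0.
\]
If $q<1$, choose $\lambda=(q-p)/(1-q)$, for which
\[
1+\lambda=\frac{1-p}{1-q},\qquad 1+\frac\lambda p=\frac qp\cdot\frac{1-p}{1-q}.
\]
If $q=1$, let $\lambda\to\infty$. In both cases we obtain
\[
\Prob(\event)\le e^{-n\,\kl(q\|p)}\le e^{-n\varepsilon}=\delta.\qedhere
\]
\end{proof}

\section{Proofs of the corollaries}\label{sec:cor}

Here we use two standard facts: $\kl$ is jointly convex, and it satisfies Pinsker's inequality $\kl(q\|p)\ge2(q-p)^2$ \citep[Theorem 2.7.2 and Lemma 11.6.1]{cover2006}.

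\begin{proof}[Proof of Corollary \ref{cor:atoms}]
Write $\omega(p)$ for $\omega(p,\varepsilon)$. If $\omega\le\eta_0$ on $\PI$, then Theorem~\ref{thm:main} gives the bound $\delta$. Otherwise choose $p_0\in\PI$ with $\omega(p_0)>\eta_0$. Then $p_0\notin F(\I)$, so $\I$ is the union of the intervals
\[
\I_-:=\{t\in\I:F(t)<p_0\},\qquad \I_+:=\{t\in\I:F(t)>p_0\}.
\]
The function $p\mapsto p+\omega(p)$ is the upper boundary of the convex set $\{(p,q):\kl(q\|p)\le\varepsilon\}$, so $\omega$ is concave. If $t\in\I_-$ and $0\le p\le F(t)$, it follows that
\[
\min\{\omega(p),\omega(p_0)\}\le\omega(F(t))\le\eta_0,
\]
and hence $\omega(p)\le\eta_0$. Thus $\omega\le\eta_0$ on the smallest interval containing $F(\I_-)$. The same reasoning applies to $\I_+$. Apply Theorem~\ref{thm:main} to each of the two intervals and add the probabilities.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dkw}]
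Take $\I=\R$ and $\delta=e^{-2\xi^2}$ in Theorem~\ref{thm:main}. By Pinsker's inequality, $\omega(p,\varepsilon)\le\sqrt{\varepsilon/2}=\xi/\sqrt n$ for all $p\in[0,1]$.
\end{proof}

\section{Proof of Proposition \ref{prop:example}}\label{sec:example}

\begin{proof}
Give the points $0,1,2$ the probabilities $1/10,\,1/2,\,2/5$. Then $F$ takes only the values $0,\,1/10,\,3/5,\,1$, and $\varepsilon=\frac12\log(5/2)$. We have $\omega(0,\varepsilon)=\omega(1,\varepsilon)=0$ and
\[
\kl\bigl(\tfrac1{10}+\tfrac25\,\big\|\,\tfrac1{10}\bigr)=\kl\bigl(\tfrac35+\tfrac25\,\big\|\,\tfrac35\bigr)=\tfrac12\log\tfrac{25}9>\varepsilon,
\]
so $\eta_0<2/5$. With probability $19/100$ at least one of the two observations is $0$, and then $\hat F_2(0)-F(0)\ge2/5$. With probability $1/4$ both observations are $1$, and then $\hat F_2(1)-F(1)=2/5$. These events are disjoint, and their probabilities add up to $11/25$.
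\end{proof}

\end{document}
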